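\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\MM{\mathbb M}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\s{\mathfrak s}
\newcommand\one{\mathbf 1}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\CT{\operatorname{CT}}
\newcommand\TV{\mathrm{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

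\title[]{Infinite $q$-Jacobi particle systems: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski constructed Feller processes on compact spaces of infinite particle configurations, diagonalized by the big $q$-Jacobi symmetric functions. Their stationary measures form the degenerate series in a family of measures with four parameters $(\al,\be;\ga,\de)$ besides the Macdonald parameters $(q,t)$. For $t=q$ this is the family of $q$-zw-measures.

We find necessary and sufficient conditions on the four parameters under which the same operator generates a Feller process, on compact and noncompact spaces alike. This yields Markov dynamics for the principal and complementary series. The processes are particle systems with explicit jump rates.

Under the strict form of our conditions, a stationary distribution exists if and only if $\al\be<q\ga\de$. It is then reversible and is approached exponentially fast in total variation. In the compact case we obtain a positive continuous transition density and the exact rate of convergence.
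\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}\label{s1.1}

Fix $q,t\in(0,1)$, real numbers $\zeta_-<0<\zeta_+$, and $m_\pm\in\Z\cup\{-\infty\}$. The state space $\Om=\Om(m_+,m_-)$ consists of the configurations
$$
X=\{\zeta_+q^{k_i^+}t^{i-1}\}_{i\ge1}\cup\{\zeta_-q^{k_i^-}t^{i-1}\}_{i\ge1},\qquad m_\pm\le k_1^\pm\le k_2^\pm\le\dots,
$$
where $k_i^\pm\in\Z\cup\{+\infty\}$ and the terms with $k_i^\pm=+\infty$ are omitted. A base of the topology is given by the sets $U_\eps(X)$ of configurations that agree with $X$ outside $[-\eps,\eps]$. The space $\Om$ is locally compact, and it is compact exactly when both $m_\pm$ are finite. Let $\Sym$ be the real algebra of symmetric functions. Its elements are continuous functions on $\Om$.

Let $(\al,\be)$ and $(\ga,\de)$ be pairs of complex numbers, each pair having a real sum and a real product. Put
$$
\si^-(x):=\frac{(q-\al x)(q-\be x)}{qx^2}.
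$$
We assume throughout that $\si^-(\zeta_\pm q^{m_\pm})=0$ whenever $m_\pm$ is finite.

A \emph{jump} $X\to X'$ changes one finite $k_i^\pm$ by a unit, keeping the inequalities above. So one particle $x$ moves inward to $qx$ or outward to $x/q$. The corresponding \emph{rates} $R(X,X')$ are, respectively,
\begin{equation}\label{rates}
\ga\de\prod_{y\in X\setminus\{x\}}\frac{x-y/t}{x-y}\qquad\text{and}\qquad\si^-(x)\prod_{y\in X\setminus\{x\}}\frac{x-ty}{x-y}.
\end{equation}

Let $\A$ be the algebra of \emph{locally polynomial} functions on $\Om$: near each point they coincide with an element of $\Sym$. Let $\A_c\subset\A$ consist of those with compact support. In section \ref{s3} we define an operator $\D$ on $\A$. On $\Sym$ it is the large-$N$ limit of Stokman's $q$-difference operators \cite{S}. On locally constant functions it is
$$
\D f(X)=\sum_{X'}R(X,X')(f(X')-f(X)).
$$

If $\Om$ is compact, we may take $\be<0<\al$. Then $\Om$ is the space $\wt\Om(q,t;\al,\be)$ of Olshanski \cite{O25}, and $-\frac q{\al\be}\D|_{\Sym}$ is his operator $\D_\infty$. The main theorem of \cite{O25} says that in this case, for $\ga=\bar\de\notin\R$, the closure of $\D_\infty$ generates a Feller semigroup with a unique stationary measure. It is remarked there that the range of parameters can be enlarged, but no larger range is specified.

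These stationary measures are the \emph{degenerate series} of the hypergeometric measures $\MM_\infty^{\al,\be,\ga,\de}$ of \cite{O21b}, which for $t=q$ are the $q$-zw-measures of Gorin and Olshanski \cite{GO}. The \emph{principal series} is given by $\al=\bar\be\notin\R$, $\ga=\bar\de\notin\R$, $\al\be<q\ga\de$. Like the complementary series, it lives on the noncompact space $\Om(-\infty,-\infty)$. Markov dynamics for the $q$-zw-measures is the goal announced in \cite[\S1]{O16}. As far as we know, it has not been constructed outside the degenerate series, even for $t=q$.

\subsection{The main results}

Put
$$
S:=\{\zeta_\pm q^kt^i:\ k>m_\pm,\ i\ge0\},\qquad \LL:=\{\zeta_\pm q^kt^i:\ k,i\in\Z\},
$$
and let $Z$ be the closure of $\{1/x:x\in\LL\}$ in $\R$.

\begin{definition}
The parameters are \emph{admissible} if

(A) $\si^-(x)\ge0$ for all $x\in S$;

(C) $(1-\ga x)(1-\de x)\ge0$ for all $x\in\LL$.

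\noindent They are \emph{strictly admissible} if, in addition, $\si^->0$ on $S$ and $\ga,\de\notin Z$.
\end{definition}

If $\log_qt$ is irrational, (C) means $\ga=\bar\de$. If it is rational, (C) also allows $\ga$ and $\de$ to lie in a closed interval between two neighboring points of $Z$. For compact $\Om$ one always has $\si^->0$ on $S$. The principal series and all parameters treated in \cite{O25} are strictly admissible.

\begin{theorem}\label{thmA}
The following are equivalent:

{\rm(a)} there is a Feller semigroup on $C_0(\Om)$ whose generator extends $\D|_{\A_c}$;

{\rm(b)} the parameters are admissible.

\noindent Such a semigroup is unique. For compact $\Om$, these conditions are also equivalent to

{\rm(c)} the closure of $\D|_{\Sym}$ generates a Feller semigroup,

\noindent and they imply that there is exactly one stationary distribution.
\end{theorem}

Denote the semigroup by $T(s)$ and its transition function by $P(s;X,\cdot)$. We put $\|\mu-\nu\|_{\TV}:=\sup_E|\mu(E)-\nu(E)|$.

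\begin{theorem}\label{thmB}
Let the parameters be strictly admissible. A stationary distribution $M$ exists if and only if $\al\be<q\ga\de$. In that case it is unique and reversible, and there are $C,\eps>0$ such that
$$
\|P(s;X,\cdot)-M\|_{\TV}\le C\Big(1+\sum_{x\in X}|x|\Big)e^{-\eps s},\qquad X\in\Om,\ s\ge0.
$$
It coincides with $\MM_\infty^{\al,\be,\ga,\de}$ whenever the latter is defined, in particular in the principal series.
\end{theorem}

\begin{theorem}\label{thmC}
Let $\Om$ be compact and the parameters strictly admissible. Then $M$ has full support, and for $s>0$ one has $P(s;X,dY)=p_s(X,Y)M(dY)$ with $p_s$ continuous, symmetric and strictly positive. With $g:=(1-q)(\ga\de-\al\be q^{-2})$,
$$
\tfrac12e^{-gs}\le\sup_X\|P(s;X,\cdot)-M\|_{\TV}\le\sup_{X,Y}|p_s(X,Y)-1|\le Ce^{-gs},\qquad s\ge1.
$$
\end{theorem}

Strictness cannot simply be dropped from Theorem \ref{thmB}; see section \ref{s6.5}. For noncompact $\Om$ and non-strict parameters we do not classify the stationary measures.

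The processes of \cite{O25} are built by the method of intertwiners, which Borodin and Olshanski \cite{BO} introduced to obtain dynamics for the classical zw-measures; see also Borodin and Gorin \cite{BG}. On a noncompact $\Om$ the polynomial eigenfunctions are unbounded, so we argue differently. The key fact is that a change of $(\al,\be)$ alters the jump rates by relative amounts that are square summable against the rates, uniformly in the configuration. Hence on each compact part of $\Om$ the operator $\D$ is a small perturbation of a compact model. The resulting argument is an analytic form of Girsanov's transformation, close in spirit to the resolvent method of Stroock and Varadhan \cite{SV}.

\subsection{Organization of the paper}

Section \ref{s2} recalls general facts. In section \ref{s3} we define $\D$, verify a maximum principle, and prove that admissibility is necessary. Section \ref{s4} treats compact spaces and proves Theorem \ref{thmC}. The proof of Theorem \ref{thmA} is completed in section \ref{s5}, and Theorem \ref{thmB} is proved in section \ref{s6}.

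\section{Generalities on Feller semigroups}\label{s2}

By a \emph{Feller semigroup} we mean a strongly continuous positive contraction semigroup on $C_0(\Om)$ whose transition function consists of probability measures. We write $\|\cdot\|$ for the supremum norm and $\mu(f)$ for $\int f\,d\mu$. The letters $c,C,b$ stand for positive constants.

\subsection{Generators}
We use the following standard facts \cite[chs. 1 and 4]{EK}. If $f\ge0$ is in the domain of the generator and $f(X)=0$, then the generator applied to $f$ is nonnegative at $X$. A densely defined operator $A$ with $\|(r-A)f\|\ge r\|f\|$ and with $r-A$ of dense range, for all $r>0$, has a closure that generates a contraction semigroup. Operators $G_r$, $r>r_0$, that satisfy the resolvent identity, have dense range and obey $r\|G_r\|\le1$ form the resolvent of such a semigroup. The semigroup is positive if its resolvent is.

\subsection{Harris' theorem}\label{s2.2}
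We need the following form \cite[Theorem 1.5]{HMS}. Suppose that $V\ge0$ satisfies $T(s)V\le e^{-cs}V+b$ for all $s\ge0$. Suppose also that on each set $\{V\le C\}$ the distances $\|P(1;X,\cdot)-P(1;Y,\cdot)\|_{\TV}$ are bounded away from $1$. Then there is a unique stationary distribution $M$, and $\|P(s;X,\cdot)-M\|_{\TV}\le C(1+V(X))e^{-\eps s}$ for some $C,\eps>0$.

\section{The operator $\D$}\label{s3}

\subsection{The action on $\Sym$}

Regard $f\in\Sym$ as a polynomial in the power sums $p_1,p_2,\dots$, and let $\partial_k:=\partial/\partial p_k$. Put
\begin{gather*}
\Pi^\pm(z):=\prod_{x\in X}\frac{z-t^{\mp1}x}{z-x}=\exp\sum_{k\ge1}\frac{1-t^{\mp k}}k\,p_kz^{-k},\\
\Delta^\pm f(z):=f\big(p_1+(q^{\pm1}-1)z,\ p_2+(q^{\pm2}-1)z^2,\ \dots\big)-f,\\
Q^\pm:=(q^{\pm2}-1)\partial_2+\tfrac12(q^{\pm1}-1)^2\partial_1^2 .
\end{gather*}
Thus $\Delta^\pm f=(q^{\pm1}-1)z\,\partial_1f+z^2Q^\pm f+O(z^3)$.

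For $N=1,2,\dots,\infty$, with $t^\infty:=0$, let $\si^+_N(z):=(\ga-t^{N-1}/z)(\de-t^{N-1}/z)$ and define
\begin{multline}\label{DN}
(1-t)\D_Nf:=\CT\big[\si^-\,\Pi^-\Delta^-f-t\,\si_N^+\,\Pi^+\Delta^+f\big]\\
+(1-q)\Big(\ga+\de+\frac{t^N(\al+\be)}q\Big)\partial_1f+t^{N-1}Q^+f-qt^NQ^-f .
\end{multline}
Here $\CT$ is the coefficient of $z^0$ in the expansion at $z=\infty$. These operators act on $\Sym$ without raising degree. We put $\D:=\D_\infty$; in our normalization, $\D_Nf\to\D f$ coefficientwise. Writing Macdonald-type operators through residues is a standard device, see e.g. \cite{BC}.

\begin{lemma}\label{lres}
Let $X$ consist of $n\le N<\infty$ distinct nonzero reals, and let $X^{x,\pm}$ be obtained by replacing $x$ with $q^{\pm1}x$. Assume that $n=N$ or $\partial_1f(X)=0$. Then
\begin{multline*}
\D_Nf(X)=\sum_{x\in X}\si_N^+(x)\prod_{y\ne x}\frac{x-y/t}{x-y}\,\big(f(X^{x,+})-f(X)\big)\\
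+\sum_{x\in X}\si^-(x)\prod_{y\ne x}\frac{x-ty}{x-y}\,\big(f(X^{x,-})-f(X)\big)
+\frac{t^n-t^N}{1-t}\big(t^{N-n-1}Q^++qQ^-\big)f(X).
\end{multline*}
\end{lemma}

\begin{proof}
The term $\CT[\,\cdot\,]$ is the sum of the residues of $[\,\cdot\,]\,dz/z$ at the points of $X$ and at $0$. The former give $1-t$ times the two sums.

Near $0$ we have $\Pi^\pm=t^{\mp n}(1+(1-t^{\pm1})p_{-1}z+O(z^2))$, where $p_{-1}:=\sum1/x$. So the residue at $0$, added to the second line of \eqref{DN}, is $(t^n-t^N)(t^{N-n-1}Q^++qQ^-)f$ plus $(1-q)\partial_1f$ times
$$
(1-t)(t^{2N-1-n}-t^{n-1})p_{-1}+(t^N-t^n)(\al+\be)/q+(1-t^{N-n})(\ga+\de).
$$
The last expression vanishes for $n=N$.
\end{proof}

The residues of $\Pi^-(z)\,dz/z$ give, in the same way,
\begin{equation}\label{sum}
\sum_{x\in X}\prod_{y\ne x}\frac{x-ty}{x-y}=\frac{1-t^n}{1-t}.
\end{equation}

By Lemma \ref{lres}, in $N$ variables $-\frac q{\al\be}\D_N$ is the operator $D_N$ of \cite[\S5.1]{O25} with parameters $(\al,\be;\ga t^{1-N},\de t^{1-N})$. The eigenpolynomials of these operators converge to the big $q$-Jacobi symmetric functions $\Phi_\la$, and the eigenvalues do not depend on $N$ \cite[Proposition 6.5 and \S7.3]{O25}. This identifies $-\frac q{\al\be}\D$ with the limit operator of \cite{O25}.

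The degree-preserving part of $\D_N$ is a combination of the Macdonald operators with parameters $(q,t)$ and $(q^{-1},t^{-1})$. So, by \cite[VI.4]{M}, the Macdonald functions $P_\la$ satisfy $\D P_\la=v_\la P_\la+\text{terms of lower degree}$, where\footnote{In the eigenvalue formulas of \cite{O25}, the factor $t^{\la_i-1}$ should read $t^{i-1}$.}
\begin{equation}\label{eig}
v_\la=-(1-q)\sum_{(i,j)\in\la}\big(\ga\de\,q^{j-1}t^{1-i}-\al\be\,q^{-j-1}t^{i-1}\big).
\end{equation}

\subsection{The action on locally polynomial functions}

Let $\Om_N$ and $\wt\Om_N$ be the sets of configurations in $\Om$ with exactly $N$ and at most $N$ particles. A \emph{window} is a subset $K=\Om(n_+,n_-)$ with finite $n_\pm\ge m_\pm$. Windows are compact and open. In a window only finitely many positions outside $[-\eps,\eps]$ can be occupied.

For $f\in\A$ and $X\in\Om$, the element $f_X\in\Sym$ that equals $f$ near $X$ is unique. Indeed, a nonempty open set contains a finite configuration $Y$ and, for every $n$, the configurations $Y\cup\{y_1,\dots,y_n\}$ for a Zariski dense set of $(y_1,\dots,y_n)$.

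Let $R_N$ be the rates \eqref{rates} with $\ga\de$ replaced by $\si_N^+(x)$. Define
\begin{equation}\label{DA}
\D_Nf(X):=(\D_Nf_X)(X)+\sum_{X'}R_N(X,X')\big(f(X')-f_X(X')\big),\qquad N\le\infty.
\end{equation}
If $f=f_X$ on $U_\eps(X)$, only the particles with $|x|>q\eps$ contribute to the sum. Hence $\D_Nf$ is continuous, and $\D_Nf\to\D f$ uniformly on windows. If $f$ has compact support, so does $\D f$.

The products in \eqref{rates} are nonnegative. They vanish precisely when the move is blocked by a particle at $tx$ or at $x/t$, respectively. Together with Lemma \ref{lres} and the assumption on $\si^-$, this gives
\begin{equation}\label{jump}
\D_Nf(X)=\sum_{X'}R_N(X,X')(f(X')-f(X)),\qquad X\in\Om_N,\ f\in\A.
\end{equation}
For admissible parameters all the $R_N$ are nonnegative, because
$$
\si_N^+(x)=t^{2N-2}x^{-2}(1-\ga t^{1-N}x)(1-\de t^{1-N}x).
$$

\subsection{The maximum principle}

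Write $h^+:=\max(h,0)$.

\begin{proposition}\label{pmax}
Let the parameters be admissible, let $r>0$, and let $f\in\A$ vanish outside a window $K$. Then $rf\le\max_K\big((r-\D)f\big)^+$.
\end{proposition}

\begin{proof}
Replacing $f$ by $-f$, it suffices to show the following: if $f$ takes a negative value, then $\D f\ge0$ at some point of minimum. For large $N$, let $X_N\in K$ minimize $f$ on $\wt\Om_N$. Any limit point of the $X_N$ minimizes $f$ on $\Om$. So it is enough to prove $\D_Nf(X_N)\ge0$. We use the test configurations of \cite[\S5.2]{O25}.

Let $X=X_N$ have $n$ particles. If $n=N$, apply \eqref{jump}. If $n<N$, evaluate $u:=(\partial_2+\frac12\partial_1^2)f_X$ and $w:=\partial_1^2f_X$ at $X$. Adding to $X$ a small particle $x$ of either sign changes $f$ by $x\,\partial_1f_X(X)+ux^2+O(x^3)$. Hence $\partial_1f_X(X)=0$ and $u\ge0$.

Lemma \ref{lres} now applies, and its jump terms are nonnegative. With $\theta:=qt^{N-n-1}$, its last term is a positive multiple of
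\begin{equation}\label{rem}
(1+q)(1-\theta)u-(q-\theta)w .
\end{equation}
For $n=N-1$ we have $\theta=q$, so this is nonnegative. For $n\le N-2$, add two small particles $x>0>y$ with a fixed ratio $|y/x|\in[q^{1/2},q^{-1/2}]$. This gives $u(x^2+y^2)+wxy\ge0$, whence $w\le(1+q)q^{-1/2}u$. Since $0\le q-\theta\le q^{1/2}(1-\theta)$, the quantity \eqref{rem} is again nonnegative.
\end{proof}

\subsection{Necessity of admissibility}\label{s3.4}

\begin{proposition}\label{pnec}
Each of the conditions {\rm(a)} and {\rm(c)} of Theorem \ref{thmA} implies {\rm(b)}.
\end{proposition}

\begin{proof}
Under (c), condition (A) is automatic. Under (a), take $x\in S$ and a finite configuration $X$ in which $x$ can jump outward, to $X'$. Let $f$ be the indicator of a small neighborhood of $X'$. Then $R(X,X')=\D f(X)\ge0$, so $\si^-(x)\ge0$.

To prove (C), let $x_1=\zeta_+q^k$ with $k\ge m_+$. Let $X$ consist of $x_1,x_1t,x_1t^2,\dots$ and of $j\ge0$ negative particles, and put $\xi:=x_1t^{-j}$. Only finitely many jumps from $X$ are possible. The positive particles contribute $(z-x_1/t)/z$ to $\Pi^+$ and $z/(z-x_1)$ to $\Pi^-$. So both functions are rational, with $\Pi^+\sim-\xi/(tz)$ and $\Pi^-\sim-z/\xi$ at $0$. Counting residues in \eqref{DN}, we find
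\begin{equation}\label{string}
\D f(X)=\sum_{X'}R(X,X')(f(X')-f(X))-\frac{1-q}{1-t}\cdot\frac{(1-\ga\xi)(1-\de\xi)}\xi\,\partial_1f_X(X).
\end{equation}

On a small neighborhood $U$ of $X$ we have $p_1\le p_1(X)$, because the positive particles can only be smaller and only negative particles can be added. Take a window $K$ containing $U$ and all the $X'$; if $\Om$ is compact, take $K=\Om$. The power sums separate points. So, by compactness, $\psi:=\sum_{i\le n}(p_i-p_i(X))^2$ is positive on $K\setminus U$ for large $n$. Choose $\chi\in\Sym$ with $\chi(X)=1$ and $\chi(X')=0$ for all $X'$. For large $C$, the function
$$
f:=\one_K\,\chi^2\,\big(p_1(X)-p_1+C\psi\big)
$$
is nonnegative, vanishes at $X$ and at all the $X'$, and has $\partial_1f_X(X)=-1$. Now $\D f(X)\ge0$ and \eqref{string} give $(1-\ga\xi)(1-\de\xi)\ge0$.

The same argument works with the signs exchanged. The resulting points $\xi=\zeta_\pm q^kt^{-j}$ exhaust $\LL$ if $\log_qt$ is rational, and are dense in $\R$ otherwise. This proves (C).
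\end{proof}

\section{Markov dynamics on compact spaces}\label{s4}

In this section $\Om$ is compact and (C) holds. Then $\al\be<0\le\ga\de$, so every box makes a strictly negative contribution to \eqref{eig}.

\subsection{The semigroup}

\begin{proposition}\label{pcomp}
The closure of $\D|_{\Sym}$ generates a Feller semigroup and extends $\D|_\A$. There is a unique stationary distribution $M$.
\end{proposition}

\begin{proof}
The subspace $\Sym$ is dense by the Stone--Weierstrass theorem, and $(r-\D)\Sym=\Sym$ for $r>0$ by \eqref{eig}. By Proposition \ref{pmax}, we have $r\|f\|\le\|(r-\D)f\|$ on $\A$, and $(r-\D)f\le0$ implies $f\le0$. As $\D1=0$, we get a Feller semigroup.

Given $f\in\A$, choose $f_n\in\Sym$ with $(r-\D)f_n\to(r-\D)f$. Then $f_n\to f$, so the closure extends $\D|_\A$.

On polynomials of bounded degree, $\D$ has the simple eigenvalue $0$ and otherwise negative spectrum. So $T(s)f$ tends to a constant $M(f)$ for $f\in\Sym$, and hence for all continuous $f$. This gives the last claim.
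\end{proof}

\subsection{The eigenfunctions}\label{s4.2}

Put $\s:=q\ga\de/(\al\be)$, $n(\la):=\sum(i-1)\la_i$, and, with products over $(i,j)\in\la$,
\begin{gather*}
(z)_\la:=\prod(1-zq^{j-1}t^{1-i}),\qquad C^-_\la(z):=\prod(1-zq^{\la_i-j}t^{\la'_j-i}),\\
C^+_\la(z):=\prod(1-zq^{\la_i+j-1}t^{2-\la'_j-i}).
\end{gather*}
We use the following result \cite[\S6.2 and Proposition 6.9]{O25}. For $\ga=\bar\de\notin\R$, the eigenfunctions have the form $\Phi_\la=P_\la+\sum_{\nu\subsetneq\la}\pi_{\la\nu}P_\nu$. The coefficient of $\Phi_\varnothing=1$ in the expansion of $\Phi_\la\Phi_\mu$ is $0$ for $\la\ne\mu$, and for $\la=\mu$ it is
\begin{equation}\label{norm}
h_\la=\frac{C^-_\la(q)\,C^+_\la(\s q/t)}{C^-_\la(t)\,C^+_\la(\s)}\Big(\frac{\s q^3}{\al\be t}\Big)^{|\la|}\frac{q^{2n(\la')}t^{-2n(\la)}}{(\s q)_{2\la\cup2\la}}\prod_{u=\ga,\de}\Big(\frac{uq}\al\Big)_\la\Big(\frac{uq}\be\Big)_\la .
\end{equation}

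The equation $\D\Phi_\la=v_\la\Phi_\la$ determines the $\pi_{\la\nu}$ recursively, and the only denominators are the differences $v_\la-v_\nu$. So the $\pi_{\la\nu}$ are rational functions of $(\ga+\de,\ga\de)$, regular for $\ga\de\ge0$. All the identities just quoted therefore persist under (C).

Since $M(\Phi_\la)=0$ for $\la\ne\varnothing$, the $\Phi_\la$ are orthogonal in $L^2(M)$, with squared norms $h_\la$. Consequently $\D$ is $M$-symmetric on $\Sym$ and, by closure, on $\A$.

\subsection{The transition density}

We follow the scheme of eigenfunction expansions used for diffusions by Ethier \cite{E} and Korotkikh \cite{K}.

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step} 1. Strict admissibility gives $\ga\de>0$, so $\s<0$. It also shows that $|1-\ga x|$ and $|1-\de x|$ are bounded away from $0$ on $\LL$, and $q/\al$, $q/\be$ belong to $\LL$. Hence \eqref{norm} is a product of $O(|\la|)$ factors, each of modulus at least $e^{-C|\la|}$. Thus $h_\la\ge e^{-C|\la|^2}$.

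\emph{Step} 2. The Cauchy identity \cite[VI.4 and VI.6]{M} reads
$$
\sum_\la\frac{C^-_\la(t)}{C^-_\la(q)}P_\la^2\,z^{|\la|}=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_k^2z^k}k .
$$
Its right side is bounded on $\Om$ for small $z>0$. So $\|P_\la\|\le e^{C|\la|}$.

Expand $P_\la-\Phi_\la$ in the $\Phi_\nu$ with $|\nu|<|\la|$. There are at most $2^{|\la|}$ terms, and by orthogonality the coefficients are at most $\|P_\la\|h_\nu^{-1/2}$ in modulus. So the numbers $a_n:=\max_{|\la|\le n}\|\Phi_\la\|$ satisfy $a_n\le e^{Cn^2}a_{n-1}$. Thus $\|\Phi_\la\|\le e^{C|\la|^3}$.

\emph{Step} 3. The first row or the first column of $\la$ has length at least $\sqrt{|\la|}$. So \eqref{eig} gives $-v_\la\ge ce^{c\sqrt{|\la|}}$ for $\la\neq\varnothing$. Therefore
$$
p_s(X,Y):=\sum_\la e^{sv_\la}h_\la^{-1}\Phi_\la(X)\Phi_\la(Y)
$$
converges absolutely and uniformly in $X,Y$ and in $\operatorname{Re}s\ge s_0$, for any $s_0>0$. The integral operator with this kernel agrees with $T(s)$ on each $\Phi_\la$, and hence on $C(\Om)$.

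For $\la\ne\varnothing$ we have $v_\la\le v_{(1)}=-g$, which gives the upper bound. The lower bound follows from $T(s)\Phi_{(1)}=e^{-gs}\Phi_{(1)}$.

\emph{Step} 4. If a continuous $f$ vanishes on the support of $M$, then $T(s)f=0$ for $s>0$, so $f=0$. Thus $M$ has full support, and $p_s\ge0$ everywhere.

Suppose that $p_s(X,Y)=0$. Then for $0<u<s$ the Chapman--Kolmogorov equation forces $p_u(X,Y)p_{s-u}(Y,Y)=0$. Since $p_{s-u}(Y,Y)\ge1$, we get $p_u(X,Y)=0$. By analyticity this holds for all $u>0$, contradicting $p_u\to1$.
\end{proof}

\section{Markov dynamics on general spaces}\label{s5}

From now on $\Om$ is arbitrary and the parameters are admissible.

\subsection{Comparison with a compact model}

Fix a window $K=\Om(n_+,n_-)$. Identify the locally polynomial functions on $K$ with the subspace $\A(K)\subset\A_c$ of functions vanishing outside $K$. Two operators act on this subspace.

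The first is $\D^Kf:=(\D f)|_K$. The second, $\D^0$, is the operator of the compact space $K$ with the same $\ga,\de$ and with
$$
\al_K:=q^{1-n_+}/\zeta_+,\qquad\be_K:=q^{1-n_-}/\zeta_-
$$
in place of $\al,\be$. Let $T^0(s)$ and $M^K$ be its semigroup and its stationary distribution. Put
$$
B:=\D^K-\D^0,\qquad \Gamma f:=\D^0(f^2)-2f\,\D^0f .
$$
Note that $\D^K1=-\kappa\le0$, where $\kappa(X)$ is the total rate of jumps from $X$ that leave $K$.

\begin{lemma}\label{lcomp}
There is $c=c(K)$ such that, for all $f\in\A(K)$, we have $\Gamma f\ge0$ and
\begin{equation}\label{Bf}
|Bf|\le\sqrt{c\,\Gamma f}+c\|f\|,\qquad|B(f^2)|\le2\|f\|\sqrt{c\,\Gamma f}+c\|f\|^2 .
\end{equation}
If $\si^->0$ on $S$, then also
\begin{equation}\label{sq}
\D^K(f^2)-2f\,\D^0f\ge-cf^2 .
\end{equation}
\end{lemma}

\begin{proof}
Every point of $K$ is a limit of points $X_N\in K\cap\Om_N$. So it suffices to prove the same inequalities for the operators with index $N$, on $K\cap\Om_N$, with $c$ independent of $N$. There we can use \eqref{jump}.

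Let $R^0$ and $\si_0^-$ refer to $\D_N^0$. For a jump $X\to X'$ inside $K$, put $d:=f(X')-f(X)$. Put $\varrho:=1$ if the jump is inward, and $\varrho:=\si^-(x)/\si_0^-(x)$ if $x$ jumps outward. Summing over these jumps,
$$
\Gamma_Nf=\sum R^0d^2,\qquad B_Nf=\sum R^0(\varrho-1)d-\kappa f .
$$
For the particles that can jump outward inside $K$, we have $\si_0^-(x)\ge q(1-q)^2x^{-2}$, while $\si^-(x)-\si_0^-(x)=O(1/|x|)$. So $(\si^--\si_0^-)^2/\si_0^-$ is bounded, and \eqref{sum} gives the key estimate
$$
\sum R^0(\varrho-1)^2\le c .
$$
By \eqref{sum}, $\kappa$ is bounded too. The Cauchy--Schwarz inequality now yields \eqref{Bf}.

If $\si^->0$ on $S$, then $\inf\varrho>0$, because $\varrho\to1$ as $x\to0$. The left side of \eqref{sq} is then
$$
\sum R^0\big(\varrho d^2+2(\varrho-1)fd\big)-\kappa f^2\ge-\Big(\sum R^0\frac{(\varrho-1)^2}\varrho+\kappa\Big)f^2 .\qedhere
$$
\end{proof}

\subsection{The resolvent on a window}

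Given $r>0$ and a finite positive measure $\nu$, we look for finite positive measures $\mu$ with
\begin{equation}\label{eq}
\mu\big((r-\mathcal L)f\big)=\nu(f)\quad\text{for all test functions $f$.}
\end{equation}
There are three cases. On $K$ we take $\mathcal L=\D^0$ or $\mathcal L=\D^K$, with $f\in\A(K)$. On $\Om$ we take $\mathcal L=\D$, with $f\in\A_c$.

In each case a solution exists. Indeed, by Proposition \ref{pmax} the functional $(r-\mathcal L)f\mapsto\nu(f)$ is well defined and is dominated by the sublinear functional $h\mapsto r^{-1}\nu(1)\sup h^+$. Any Hahn--Banach extension is a positive measure of mass at most $\nu(1)/r$. On $K$, every solution satisfies this mass bound, as we see by taking $f=1$.

\begin{proposition}\label{pwin}
For each $r>0$ there is a positive operator $G_r^K$ on $C(K)$, of norm at most $1/r$, such that $\mu=\nu G_r^K$ is the only solution of \eqref{eq} with $\mathcal L=\D^K$.

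If $r$ is large, then for each $h\in C(K)$ there are $F_J\in\A(K)$ such that $F_J\to G_r^Kh$ uniformly and $(r-\D^K)F_J\to h$ in $L^2(\mu)$, for every solution $\mu$.
\end{proposition}

\begin{proof}
\emph{Step} 1. Let $\mathcal M$ be the set of all solutions of \eqref{eq} with $\mathcal L\in\{\D^0,\D^K\}$ and with $\nu$ a probability measure. Consider the seminorm
$$
|h|_*:=\sup_{\mu\in\mathcal M}\mu(h^2)^{1/2}\le r^{-1/2}\|h\| .
$$
Let $f\in\A(K)$, $h:=(r-\D^0)f$ and $H:=|h|_*$. Taking for $\nu$ a point mass and $\mathcal L=\D^0$, we get
\begin{equation}\label{sup}
\|f\|\le r^{-1/2}H .
\end{equation}

Now let $\mu\in\mathcal M$ and $y^2:=\mu(\Gamma f)$. Equation \eqref{eq} applied to $f^2$ gives $\mu(\D^0(f^2))\le r\mu(f^2)+\mu(|B(f^2)|)$. Since $\D^0f=rf-h$, it follows from \eqref{Bf} and \eqref{sup} that
$$
y^2\le2\mu(fh)+\mu(|B(f^2)|)\le\frac{2H^2}r+\frac{2\sqrt c\,Hy}r+\frac{cH^2}{r^2}.
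$$
Hence $y^2\le(4/r+6c/r^2)H^2$. By \eqref{Bf} again, $\mu((Bf)^2)^{1/2}\le\sqrt c\,y+cH/r$. So for all large $r$,
\begin{equation}\label{contr}
|Bf|_*\le\tfrac13\,|(r-\D^0)f|_*,\qquad f\in\A(K).
\end{equation}

\emph{Step} 2. Let $r$ be this large and let $h_0\in C(K)$. The range of $r-\D^0$ is dense. So we can choose recursively $f_j\in\A(K)$ such that $e_j:=h_j-(r-\D^0)f_j$ satisfies $|e_j|_*\le\frac18|h_j|_*$, and put
$$
h_{j+1}:=h_j-(r-\D^K)f_j=e_j+Bf_j .
$$
By \eqref{contr}, $|h_{j+1}|_*\le(\frac18+\frac13\cdot\frac98)|h_j|_*=\frac12|h_j|_*$. By \eqref{sup}, the sums $F_J:=\sum_{j<J}f_j$ converge uniformly to some $F\in C(K)$.

Every solution for $\D^K$ satisfies $\mu(h_0)=\nu(F_J)+\mu(h_J)\to\nu(F)$. This proves uniqueness. Put $G_r^Kh_0:=F$. Taking point masses for $\nu$, we see that $G^K_r$ is linear, positive and of norm at most $1/r$. The approximation claim holds because $|h_J|_*\to0$.

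\emph{Step} 3. Let $r<r'$ with $r'$ large. A solution for $(r,\nu)$ is also a solution for $(r',\nu+(r'-r)\mu)$. Hence it equals $\nu G_r^K$, where
\begin{equation}\label{neu}
G_r^K:=\sum_{j\ge0}(r'-r)^j(G^K_{r'})^{j+1}.\qedhere
\end{equation}
\end{proof}

\subsection{Exhaustion by windows}\label{s5.3}

Let $L(X):=\max(0,-k_1^+,-k_1^-)$. The sets $K_n:=\{L\le n\}$, $n\ge0$, are windows that exhaust $\Om$.

A jump changes $L$ by at most $1$, and \emph{the total rate of the jumps that change $L$ is bounded by a constant $c_1$.} Indeed, such a jump moves an outermost particle $x=\zeta_\pm q^{-L}$. Its outward rate is bounded by \eqref{sum}, because $\si^-$ is bounded away from the origin. In its inward rate, the particles of the same sign give factors at most $1$. The others give factors at most $1+|y|/(t|x|)$, and $\sum|y|\le C|x|$.

\begin{proof}[End of proof of Theorem \ref{thmA}]
By Propositions \ref{pnec} and \ref{pcomp}, it remains to construct the semigroup for general $\Om$ and to prove its uniqueness. Write $G^n_r:=G_r^{K_n}$, and extend functions on $K_n$ by zero.

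\emph{Step} 1. For $f\in\A(K_n)$ we have $\D f=\D^{K_n}f+J_nf$, where
$$
J_nf(X):=\one_{L(X)=n+1}\sum_{X'}R(X,X')f(X').
$$
The operator $J_n$ is positive, and $\|J_nf\|\le c_1\sup_{L=n}|f|$. If $\mu$ solves \eqref{eq} on $\Om$, then $\mu|_{K_n}$ solves it on $K_n$ with right side $\nu|_{K_n}+\mu J_n$. So, for $h\in C_c(\Om)$ and large $n$,
\begin{equation}\label{exh}
\mu(h)=\nu(G_r^nh)+\mu(J_nG_r^nh).
\end{equation}
The last term tends to $0$, because $\mu\{L=n+1\}\to0$. Hence the solution on $\Om$ is unique.

Its mass is exactly $\nu(1)/r$. To see this, take $f=\one_{K_n}$ in \eqref{eq} and note that $|\D\one_{K_n}|\le c_1\one_{n\le L\le n+1}$.

\emph{Step} 2. Let $G_rh(X):=\mu(h)$, where $\mu$ is the solution with $\nu$ the point mass at $X$. Take $r>c_1$. The function $W:=2^{-L}$ on $K_n$ satisfies $\D^{K_n}W\le c_1W$, so $G_r^nW\le W/(r-c_1)$. Thus, for $h\in C_c(\Om)$, we have $|G_r^nh|\le C2^{-L}$ with $C$ independent of $n$.

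Then \eqref{exh} gives $\|G_rh-G_r^nh\|=O(2^{-n})$. So $G_r$ is a positive operator on $C_0(\Om)$ of norm at most $1/r$, and $\nu G_r$ is the solution of \eqref{eq}.

\emph{Step} 3. As in \eqref{neu}, uniqueness yields $G_r=\sum_j(r'-r)^jG_{r'}^{j+1}$ for $r'>r$, and hence the resolvent identity. Moreover, $G_r(r-\D)f=f$ for $f\in\A_c$, so the range is dense. Thus $G_r$ is the resolvent of a positive contraction semigroup whose generator extends $\D|_{\A_c}$. By Step 1, its transition function has mass $1$.

Finally, the resolvent kernel of any Feller semigroup as in (a) solves \eqref{eq}. So the semigroup is unique.
\end{proof}

\section{Stationary measures}\label{s6}

In sections \ref{s6.1}--\ref{s6.4} the parameters are strictly admissible, and we prove Theorem \ref{thmB}.

\subsection{The link to one particle}\label{s6.1}

Identify $\wt\Om_1$ with $I:=\{0\}\cup\{\zeta_\pm q^k:k\ge m_\pm\}$. By \cite{O21a}, in the form stated in \cite[Proposition 7.2]{O25}, for each window $K$ there is a Markov kernel $\La$ from $K$ to $K\cap I$ with
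$$
\La y^n=(t;q)_nP_{(n)},\qquad n\ge0.
$$
The moments determine these kernels, so they agree for different windows and define a kernel from $\Om$ to $I$. In particular,
\begin{equation}\label{mom}
\La y=(1-t)p_1,\qquad\La y^2=\tfrac12(1+q)(1-t)^2p_1^2+\tfrac12(1-q)(1-t^2)p_2 .
\end{equation}

In one variable, $\D_1\phi(y)=\si_1^+(y)(\phi(qy)-\phi(y))+\si^-(y)(\phi(y/q)-\phi(y))$. For polynomials $\phi$ we have
\begin{equation}\label{int}
\D\La\phi=\La\D_1\phi .
\end{equation}
Indeed, let $\be<0<\al$ and $\ga=\bar\de\notin\R$. Then $\La$ sends the eigenpolynomial of degree $n$ to a multiple of $\Phi_{(n)}$, which has the same eigenvalue \cite[proof of Theorem 7.5, Steps 5--6]{O25}. This gives \eqref{int} on an open set of values of $(\al+\be,\al\be,\ga+\de,\ga\de)$. Both sides are affine in these four variables, so it always holds.

\begin{lemma}\label{llink}
Let $\phi$ be a function on $I$ that is constant near $0$, and put $\D_1\phi(0):=0$. Then $\one_{K_n}\La\phi$ is in the domain of the generator, which sends it to
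$$
X\mapsto\one_{K_n}(X)\,\La\D_1\phi(X)+\sum_{X'}R(X,X')\big(\one_{K_n}(X')-\one_{K_n}(X)\big)\La\phi(X').
$$
\end{lemma}

\begin{proof}
For polynomial $\phi$, the same statement follows from \eqref{DA} and \eqref{int}. Only the values of $\phi$ on $I':=I\cap K_{n+1}$ matter. So it suffices to treat the indicator of a point $y_0\ne0$ of $I'$. Put
$$
\phi_j(y):=\Big(\frac y{y_0}\Big)^j\prod_{y'\in I'\setminus\{y_0\},\ |y'|\ge|y_0|}\frac{y-y'}{y_0-y'} .
$$
On $I'$ we have $|\phi_j-\one_{y_0}|\le C\eta^j|y|^3$ for $j\ge3$, with some $\eta<1$. The coefficients of $\D_1$ are $O(y^{-2})$, so $\D_1\phi_j\to\D_1\one_{y_0}$ uniformly on $I\cap K_n$. It remains to use that the generator is closed.
\end{proof}

\subsection{The case $\al\be<q\ga\de$}

We begin with a bound that does not need this inequality.

\begin{lemma}\label{lsmall}
For each window $K$ there is $c>0$ such that $P(1;X,E)\ge c\,M^K(E\cap K)^2$ for all $X\in K$ and all Borel sets $E$.
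\end{lemma}

\begin{proof}
For $f\in\Sym$ put $g_u:=\one_K\,(T^0(1-u)f)^2$, $0\le u\le1$. This is a smooth curve in a finite-dimensional subspace of $\A_c$. We have $(\partial_u+\D)g_u\ge-cg_u$ on $K$ by \eqref{sq}, and outside $K$ because the rates are nonnegative. Therefore $e^{cu}T(u)g_u$ is nondecreasing in $u$, and
$$
T(1)(\one_Kf^2)\ge e^{-c}\,(T^0(1)f)^2\quad\text{on $K$.}
$$
By approximation, this holds for all bounded Borel $f$. Take $f=\one_E$ and use that the density of $T^0(1)$ has a positive minimum, by Theorem \ref{thmC}.
\end{proof}

Either $E$ or its complement has $M^K$-measure at least $1/2$. So the distances $\|P(1;X,\cdot)-P(1;Y,\cdot)\|_{\TV}$ are bounded away from $1$ for $X,Y\in K$. The lemma also shows that any stationary distribution charges every nonempty open set, since each $M^K$ has full support.

Now let $\al\be<q\ga\de$. Choose $\theta\in(0,1)$ with $\al\be<q^{1+\theta}\ga\de$, and put $\phi(y):=\max(1,|y|)^\theta$. As $|y|\to\infty$,
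$$
\D_1\phi(y)/\phi(y)\to(1-q^\theta)(\al\be q^{-1-\theta}-\ga\de)<0 .
$$
So $\D_1\phi\le-c\phi+b$ on $I$.

Let $V:=\La\phi\ge1$. The measure $\La(X,\cdot)$ is supported in $|y|\le Cq^{-L(X)}$. Together with the second formula in \eqref{mom}, this gives
$$
c\,q^{-\theta L}\le V\le C\,q^{-\theta L}.
$$
In particular, each set $\{V\le C\}$ lies in a window.

By Lemma \ref{llink}, the generator applied to $\one_{K_{n+1}}V$ is at most $-cV+b$ on $K_n$. Apply Dynkin's formula up to the exit time from $K_n$, and let $n\to\infty$. We get $T(s)V\le e^{-cs}V+b/c$. Harris' theorem (section \ref{s2.2}) now gives the existence and uniqueness of $M$ and the estimate of Theorem \ref{thmB}.

\subsection{The case $\al\be\ge q\ga\de$}

Here $\al\be>0$, so $\Om$ is not compact; say $m_+=-\infty$. Suppose that $M$ is a stationary distribution, and put $\pi:=M\La$.

Apply Lemma \ref{llink} to the indicator $\phi$ of $[y,\infty)$, where $0<y\in I$, and integrate against $M$. The sum over $X'$ contributes at most $c_1M\{n\le L\le n+1\}$, which tends to $0$. So $\pi(\D_1\phi)=0$, that is,
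$$
\pi(y)\,\si_1^+(y)=\pi(qy)\,\si^-(qy).
$$
Both coefficients are positive, and
$$
\frac{\si^-(qy)}{\si_1^+(y)}=\frac{\al\be}{q\ga\de}\,\big(1+O(1/y)\big),\qquad y\to+\infty.
$$
Thus the masses $\pi(y)$, $y>0$, are summable only if they all vanish. But $M$ charges the open set $\{p_1>0\}$, and on this set $\La(X,(0,\infty))>0$ by \eqref{mom}. This is a contradiction.

\subsection{Reversibility and the hypergeometric measures}\label{s6.4}

We use the following facts from \cite[\S\S1, 5, 6]{O21b}, which build on \cite{S}. On $N$-particle configurations there is a nonnegative function $V_{q,t}$, independent of $\al,\be,\ga,\de$, such that the weights
\begin{equation}\label{wt}
V_{q,t}(X)\prod_{x\in X}|x|\,\frac{(\al x;q)_\infty(\be x;q)_\infty}{(\ga t^{1-N}x;q)_\infty(\de t^{1-N}x;q)_\infty}
\end{equation}
have the following property. If $(\al,\be)=(\al_K,\be_K)$ and $\ga=\bar\de\notin\R$, they define a finite nonzero measure on the $N$-particle configurations in $K$, and the eigenpolynomials of $\D_N$ are orthogonal with respect to it. The measure $\MM_\infty^{\al,\be,\ga,\de}$ is the weak limit of the normalized weights \eqref{wt} as $N\to\infty$.

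The idea of continuing analytically from the degenerate series also comes from \cite{O21b}. Assume $\al\be<q\ga\de$. In Steps 1 and 2, windows are taken in the full space $\Om(-\infty,-\infty)$.

\emph{Step} 1. Let $M_N^K$ be the probability measure proportional to \eqref{wt} with $(\al,\be)=(\al_K,\be_K)$. It annihilates $\D_N^0\Sym$. For nonreal $\ga=\bar\de$ this follows from orthogonality.

If $\ga,\de$ are real, then $Z$ is countable and $\C\setminus Z$ is connected. The sum of $\D_N^0f$ against the weights \eqref{wt} is holomorphic on $(\C\setminus Z)^2$ and vanishes for nonreal $\ga=\bar\de$. So it vanishes identically, and the weights are nonnegative by (C).

It follows that every limit point of the $M_N^K$ annihilates $\D^0\Sym$ and so is stationary for $T^0(s)$. Thus $M_N^K\to M^K$. For $a,a'\in\C$ put
$$
H^K_{a,a'}(X):=\prod_{x\in X}\frac{(ax;q)_\infty(a'x;q)_\infty}{(\al_Kx;q)_\infty(\be_Kx;q)_\infty},\qquad X\in K.
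$$
This is an entire function of $(a,a')$ with values in the continuous functions on $K$. Letting $N\to\infty$ in \eqref{wt}, we see that
\begin{equation}\label{dens}
M^{K'}|_K\ \text{ is proportional to }\ H^K_{\al_{K'},\be_{K'}}M^K\qquad\text{for $K\subset K'$.}
\end{equation}
In the same way, $\MM_\infty^{\al,\be,\ga,\de}|_K$ is proportional to $H^K_{\al,\be}M^K$.

\emph{Step} 2. Fix $f,g\in\A(K)$. The integral
$$
\int_K\big(f\,\D^Kg-g\,\D^Kf\big)\,H^K_{\al,\be}\,dM^K
$$
is an entire function of $(\al,\be)$. By \eqref{dens} and the symmetry of the compact models (section \ref{s4.2}), it vanishes at all the points $(\al_{K'},\be_{K'})=(\al_Kq^i,\be_Kq^j)$, $i,j\ge0$. Hence it vanishes identically.

\emph{Step} 3. For our parameters and $K\subset\Om$ we have $H^K_{\al,\be}>0$, because $\si^->0$ on $S$. By \eqref{dens}, suitable multiples of the measures $H^K_{\al,\be}M^K$ are the restrictions of one locally finite measure $\wh M$ on $\Om$. By Step 2, each $\D^K$ is $\wh M$-symmetric. Taking $g=1$ there, we see that $\wh M|_K$ solves \eqref{eq} with $\mathcal L=\D^K$ and $\nu=(r+\kappa)\wh M|_K$.

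The approximation in Proposition \ref{pwin} now shows that $G_r^K$ is $\wh M$-symmetric for large $r$. By \eqref{neu}, this holds for all $r$. Letting $K=K_n$ and $n\to\infty$, we find that $G_r$, and hence $T(s)$, is $\wh M$-symmetric on $C_c(\Om)$. Since $T(s)1=1$, the measure $\wh M$ is invariant. Therefore
$$
\wh M(K_0)\ge\lim_{s\to\infty}\int_{K_n}P(s;X,K_0)\,\wh M(dX)=\wh M(K_n)\,M(K_0).
$$
As $M(K_0)>0$, the measure $\wh M$ is finite, so it is a multiple of $M$. Thus $M$ is reversible. By Step 1, it coincides with $\MM_\infty^{\al,\be,\ga,\de}$ when the latter is defined. This completes the proof of Theorem \ref{thmB}. \qed

\subsection{Concluding remarks}\label{s6.5}

1. The rates \eqref{rates} depend on $(\ga,\de)$ only through $\ga\de$, whereas \eqref{DN} contains the term $(\ga+\de)\partial_1$. Fix $\al,\be$ and $|\ga|>0$, and vary the argument of $\ga=\bar\de$. This gives a continuum of distinct Feller processes with the same jump rates. So $\ga+\de$ acts as a boundary condition at the origin. The locally constant functions with compact support are dense and lie in the domain of the generator, but they do not form a core.

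2. Uniqueness in Theorem \ref{thmB} can fail for parameters that are admissible but not strictly so. Take $t=q$, $\zeta_+=1$, $m_\pm=-\infty$, $(\al,\be)=(1,q)$ and $(\ga,\de)=(1,q^{-1})$, so that $\al\be<q\ga\de$. By \eqref{string}, every function $\D f$ vanishes at both configurations $\{1,q,q^2,\dots\}$ and $\{q,q^2,q^3,\dots\}$. By the uniqueness in \eqref{eq}, both are absorbing states.

\end{document}
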